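\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bp}{\bm{\pi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\mex}{\mathrm{mex}}
\newcommand{\opt}{\mathrm{opt}}

\title{Asymptotic solutions to the edit distance problem\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $F$, let $\ed_F(p)$ be the limiting proportion of pairs that must be changed, in the worst case, to destroy all induced copies of $F$ in a large graph of density $p$. Martin conjectured an asymptotic formula for $\ed_F(p)$ when $F$ is the random graph $G(h,p_0)$. Martin and Riasanovsky verified it when $p_0$ or $p$ lies in a certain interval around $\frac12$. We obtain the following results, which hold with high probability as $h\to\infty$.
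\begin{itemize}
\item[(i)] An asymptotic solution, for every linear objective function, of the optimisation problem over weighted colour patterns which do not admit a given random edge-colouring of $K_h$.
\item[(ii)] A proof of Martin's conjecture for all $p_0$ and $p$, together with the second order term.
\item[(iii)] The coloured Tur\'an density of a randomly edge-coloured random graph $G$ is $1-(1+o(1))/\chi(G)$. This answers a question of Lamaison, M\"uyesser and Tait.
\end{itemize}
\end{abstract}

\section{Introduction}

Let a graph $F$ be given. For a graph $G$ on $n$ vertices, let $\mathrm{dist}(G,F)$ be the least number of edge additions and deletions that turn $G$ into a graph with no induced copy of $F$, divided by $\binom n2$. Our subject is the \emph{edit distance function}
$$
\ed_F(p):=\lim_{n\to\infty}\max\left\{\mathrm{dist}(G,F): v(G)=n,\ e(G)=\left\lfloor p\tbinom n2\right\rfloor\right\},\qquad p\in[0,1].
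$$
The systematic study of edit distances was begun by Alon and Stav~\cite{AS1,AS2} and by Axenovich, K\'ezdy and Martin~\cite{AKM}. The function above was introduced by Balogh and Martin~\cite{BM}, who showed that the limit exists. See~\cite{survey} for a survey.

One way to edit $G$ is to split it at random into $\chi(F)-1$ parts and delete the edges inside the parts. Doing the same in the complement, we get
\begin{equation}\label{trivial}
\ed_F(p)\le\min\left\{\frac{p}{\chi(F)-1},\ \frac{1-p}{\chi(\overline F)-1}\right\}.
\end{equation}
For many graphs there are better and much more intricate strategies. Martin conjectured that for a random graph they gain nothing asymptotically. In view of Bollob\'as's theorem on the chromatic number~\cite{Bol}, this takes the following form. (All logarithms are natural, and \emph{whp} means with probability tending to $1$ as $h\to\infty$.)

\begin{conjecture}[Martin~\cite{Mar,survey}]\label{conj}
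Fix $p_0\in(0,1)$ and $p\in[0,1]$, and let $F\sim G(h,p_0)$. Then whp
$$
\ed_F(p)=(1+o(1))\,\frac{2\log h}{h}\,\min\left\{\frac{p}{-\log(1-p_0)},\ \frac{1-p}{-\log p_0}\right\}.
$$
\end{conjecture}

The next theorem collects the earlier cases of which we are aware.

\begin{theorem}
Conjecture~\ref{conj} holds in the following ranges, where $\varphi$ is the golden ratio.
\begin{center}\rm
\begin{tabular}{l|l|l}
$p_0$ & $p$ & citation\\ \hline
$1/2$ & any & \cite{AS2}\\
$[1-1/\varphi,\,1/\varphi]$ & any & \cite{MR}\\
any & $[1/3,\,2/3]$ & \cite{MR}
\end{tabular}
\end{center}
\end{theorem}

Our set-up resembles the one used by Pikhurko and Staden~\cite{PS} for the Erd\H{o}s-Rothschild problem, building on~\cite{PSY}. There, an extremal problem is replaced by an optimisation over weighted colour patterns. This is then relaxed to a linear program in the densities of the colour sets, and one looks for an extra linear constraint, valid for the patterns in question, after which the optimum of the linear program is attained by a pattern. We now set up the optimisation problem that we need.

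Fix a finite set $\cC$ of at least two colours. A \emph{list} is a non-empty subset of $\cC$, and it is \emph{proper} if it differs from $\cC$. A \emph{colour pattern} $\phi$ on $[r]:=\{1,\dots,r\}$ assigns a list $\phi(ij)=\phi(ji)$ to all $i,j\in[r]$, including $i=j$. Given a colouring $H:\binom{[h]}2\to\cC$, we write $H\to\phi$ if there is a map $f:[h]\to[r]$ with $H(uv)\in\phi(f(u)f(v))$ for all distinct $u,v\in[h]$. A \emph{vertex weighting} is a vector $\ba\in[0,1]^r$ whose entries sum to $1$. A \emph{penalty function} $a$ assigns a non-negative real to each list, with $a(\cC)=0$.

\medskip
\noindent\textbf{Problem $A$:} {\it Given a colouring $H$ and a penalty function $a$, find the infimum $\opt(H,a)$ of
$$
a(\phi,\ba):=\sum_{i,j\in[r]}\alpha_i\alpha_j\,a(\phi(ij))
$$
over all \emph{feasible} triples $(r,\phi,\ba)$, that is, those with $H\not\to\phi$.}

\medskip
When $|\cC|=2$, the patterns here are the \emph{coloured regularity graphs} or \emph{types} of~\cite{AS1,BM,BT,MT}, and $\ed_F(p)$ is known to be the value of an instance of Problem $A$ (see Theorem~\ref{BMthm}).

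\subsection{A general result}

Let $\bp=(\pi_c)_{c\in\cC}$ be a probability vector, which may depend on $h$. Write $H\sim K_h(\bp)$ if the pairs of $[h]$ are coloured independently according to $\bp$. We put
$$
\xi:=\min_{c\in\cC}\pi_c,\qquad L:=\log\frac1\xi,\qquad \theta_\pm:=\frac{2\log h-2\log\log h\pm62L}{h}.
$$
The following penalty function plays a special role:
$$
w(S):=-\log\sum_{c\in S}\pi_c.
$$
If $\bp$ is uniform then $w(\phi,\ba)=\log|\cC|-\sum_{i,j}\alpha_i\alpha_j\log|\phi(ij)|$. So, apart from the diagonal terms, minimising $w$ amounts to maximising the objective function of~\cite{PS}. Our main result supplies the extra linear constraint.

\begin{theorem}[A valid constraint]\label{main}
Suppose that $\xi\ge h^{-1/100}$ and let $H\sim K_h(\bp)$. Then whp every feasible triple $(r,\phi,\ba)$ satisfies $w(\phi,\ba)>\theta_-$.
\end{theorem}

We stress that the pattern may be chosen after $H$ is revealed, and that $r$ is unrestricted. This one constraint is enough to solve Problem $A$ for every penalty function.

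\begin{corollary}[Solution of Problem $A$]\label{solution}
Suppose that $\xi\ge h^{-1/100}$ and let $H\sim K_h(\bp)$. Then whp, for all penalty functions $a$ simultaneously,
$$
\kappa(a)\,\theta_-\le\opt(H,a)\le\kappa(a)\,\theta_+,\qquad\text{where}\quad\kappa(a):=\min_{S\text{ proper}}\frac{a(S)}{w(S)}.
$$
\end{corollary}

\subsection{The edit distance problem}

Our first application is Conjecture~\ref{conj}, in a sharper form.

\begin{theorem}\label{editthm}
Let $p_0=p_0(h)$ satisfy $\xi:=\min\{p_0,1-p_0\}\ge h^{-1/100}$, and let $F\sim G(h,p_0)$. Then whp, for all $p\in[0,1]$,
$$
\ed_F(p)=\frac{2\log h-2\log\log h+O(\log(1/\xi))}{h}\,\min\left\{\frac{p}{-\log(1-p_0)},\ \frac{1-p}{-\log p_0}\right\},
$$
where the implied constant is at most $62$. In particular, Conjecture~\ref{conj} is true, and it remains true whenever $\xi=h^{-o(1)}$.
\end{theorem}

Thus, for fixed $p_0$, the function $\ed_F$ is whp maximised at $p=\frac{\log(1-p_0)}{\log(p_0(1-p_0))}+o(1)$.

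Let us indicate why the remaining cases require a different argument. Martin and Riasanovsky~\cite{MR} analyse the patterns which cannot be improved by deleting a vertex. For $p\in[1-1/\varphi,1/\varphi]$ they show that the pairs carrying a proper list form disjoint cliques. For small $p$ there is no such description: these pairs can form any $d$-regular graph with $d<1/p-1$, for instance an expander, which cannot be cut into small pieces. We make no attempt to describe the patterns. We use only the fact that all vertices of an optimal weighting contribute equally, and we then embed the whole of $H$ at once.

\subsection{The coloured Tur\'an problem}

Let $G$ be a graph whose edges are coloured with $1,\dots,\ell$. Graphs $G_1,\dots,G_\ell$ on a common vertex set \emph{contain} $G$ if there is an injection of $V(G)$ which sends each edge of colour $c$ to an edge of $G_c$. Let $\mex(\ell,G)$ be the limit, as $n\to\infty$, of the largest value of $\min_ce(G_c)/\binom n2$ over graphs on $[n]$ which do not contain $G$. This parameter goes back to Diwan and Mubayi~\cite{DM}, who asked for an analogue of the Erd\H{o}s-Stone-Simonovits theorem. We have
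\begin{equation}\label{mexbounds}
1-\frac1{\chi(G)-1}\le\mex(\ell,G)\le1-\frac1{\ell(\chi(G)-1)}.
\end{equation}
The lower bound comes from taking every $G_c$ to be the same Tur\'an graph, and the upper bound from considering $\bigcap_cG_c$. Lamaison, M\"uyesser and Tait~\cite{LMT} showed that the upper bound can be attained, and refined it in terms of a matching parameter. They asked what happens for $G(h,\frac12)$ with a uniformly random red-blue colouring. We show that the lower bound is the truth here, asymptotically.

\begin{theorem}\label{mexthm}
Fix $\ell\ge2$ and $p_0\in(0,1)$. Let $G$ be obtained from $G(h,p_0)$ by colouring its edges independently and uniformly with $1,\dots,\ell$. Then whp
$$
1-\mex(\ell,G)=\frac{2\log h-2\log\log h+O(1)}{-h\log(1-p_0)}=\frac{1+O(1/\log h)}{\chi(G)-1}.
$$
\end{theorem}

\subsection{Organisation of the paper}

Section~\ref{generalsec} is devoted to Theorem~\ref{main}. In Section~\ref{LPsec} we pass to the linear relaxation and deduce Corollary~\ref{solution}. Theorems~\ref{editthm} and~\ref{mexthm} are derived in Section~\ref{appsec}, and Section~\ref{concsec} lists some open problems.

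\section{A general embedding result}\label{generalsec}

In this section we prove Theorem~\ref{main}. Subsection~\ref{tools} fixes notation and states the concentration inequality that we use. In Subsection~\ref{templates} we turn a pattern with small $w(\phi,\ba)$ into a \emph{template}, in which the constraints are spread evenly over the vertices. Subsections~\ref{overlap} and~\ref{onetemplate} show that $H$ almost fits into a given template, with a failure probability small enough for a union bound over all templates. The remaining defects are removed in Subsection~\ref{mainproof}.

\subsection{Tools}\label{tools}

Throughout Sections~\ref{generalsec} and~\ref{LPsec}, we assume that $\xi\ge h^{-1/100}$ and that $h$ is sufficiently large in terms of $|\cC|$. Let
$$
\Delta:=2\log h-2\log\log h-60L,\qquad D:=\frac{2\log h}{\xi},\qquad m:=\lceil h^{0.9}\rceil,\qquad N:=h+\lceil h^{0.95}\rceil.
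$$
We will often use that
\begin{equation}\label{basic}
\log2\le L\le\frac{\log h}{100},\qquad 1\le D\le h^{0.02},\qquad \xi\le w(S)\le L\ \text{ for every proper list }S.
\end{equation}

Let $\Omega$ be a finite product of finite probability spaces. For $x\in\Omega$ and non-empty $\cB\subseteq\Omega$, the \emph{convex distance} is
$$
d_T(x,\cB):=\sup_{\bm u}\ \min_{y\in\cB}\ \sum_{i:\,x_i\ne y_i}u_i,
$$
where $\bm u$ ranges over non-negative vectors with $\|\bm u\|_2=1$.

\begin{theorem}[Talagrand~\cite{Tal}]\label{talagrand}
For every non-empty $\cB\subseteq\Omega$ and $d\ge0$, we have
$$
\pr(\cB)\cdot\pr\{x:d_T(x,\cB)\ge d\}\le e^{-d^2/4}.
$$
\end{theorem}

\subsection{From patterns to templates}\label{templates}

\begin{definition}[Templates, load and lightness]
A \emph{template} on a finite set $X$ is a function $\psi$ assigning a list to each pair in $\binom X2$.
\begin{itemize}
\item Its \emph{constraint graph} $\Gamma$ consists of the pairs whose list is proper. For a pair $e$ we write $w(e):=w(\psi(e))$, and for a set $J$ of pairs $w(J):=\sum_{e\in J}w(e)$.
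\item The \emph{load} of $x\in X$ is $\sum_{y\ne x}w(xy)$. The template is \emph{light} if all loads are at most $\Delta$.
\item Given a colouring $H$ and an injection $\sigma:[h]\to X$, a pair $uv$ is \emph{violated} if $H(uv)\notin\psi(\sigma(u)\sigma(v))$. If no pair is violated, then $\sigma$ is an \emph{embedding} of $H$.
\end{itemize}
\end{definition}

By~\eqref{basic}, the constraint graph of a light template has maximum degree at most $D$.

The first step of the next proof is the Lagrange multiplier identity for optimal solutions that underlies~\cite{PS,PSY}; for coloured regularity graphs it appears in~\cite{Mar,MT}. The second step is a local optimisation in the manner of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{totemplate}
Let $\phi$ be a pattern on $[r]$, and suppose that $w(\phi,\ba)\le\theta_-$ for some $\ba$. Then there is a map $f:[N]\to[r]$ such that the template $\psi(xy):=\phi(f(x)f(y))$ is light.
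\end{lemma}

\begin{proof}
We may assume that $\ba$ minimises $w(\phi,\cdot)$. Let $g\le\theta_-$ be the minimum value and let $I:=\{i:\alpha_i>0\}$. The partial derivatives of $w(\phi,\cdot)$ at $\ba$ in the coordinates from $I$ are all equal, so
\begin{equation}\label{lagrange}
\sum_{j\in I}\alpha_j\,w(\phi(ij))=g\qquad\text{for every }i\in I.
\end{equation}
Choose $f:[N]\to I$ to minimise $\sum_{x<y}w(\phi(f(x)f(y)))$. Let $x\in[N]$. Changing $f(x)$ to any $j\in I$ cannot decrease the load of $x$. Averaging over $j$ with weights $\alpha_j$ and using~\eqref{lagrange}, we see that this load is at most
$$
\sum_{y\ne x}\sum_{j\in I}\alpha_j\,w(\phi(jf(y)))=(N-1)g\le\frac Nh(\Delta-2L)\le\Delta.\qedhere
$$
\end{proof}

\subsection{The overlap of two copies of a template}\label{overlap}

Let $\psi$ be a light template on $[h]$ with constraint graph $\Gamma$. For a permutation $\tau$ of $[h]$, let
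$$
J(\tau):=\{e\in\Gamma:\tau(e)\in\Gamma\}.
$$
The following estimate is a second moment calculation of the kind used by Riordan~\cite{Rio} for spanning subgraphs of random graphs. To obtain the term $2\log\log h$, we count large connected sets by the percolation argument familiar from the enumeration of lattice animals (see~\cite{Kes}).

\begin{lemma}\label{moment}
Let $\lambda:=1/\log h$ and $t:=h^{0.35}$. If $\tau$ is a uniformly random permutation of $[h]$, then
$$
\ex\,e^{(1+\lambda)w(J(\tau))}\le e^{t}.
$$
\end{lemma}

\begin{proof}
Write $w':=(1+\lambda)w$. Every pair has $w'(e)\le2L$, and every load with respect to $w'$ is at most $\Delta+2$. For $U\subseteq[h]$, let $w'(U)$ be the sum of $w'(e)$ over the pairs inside $U$. Let $\mathcal U_v$ be the family of $v$-sets which induce a connected subgraph of $\Gamma$, and put
$$
b_v:=h\left(\frac{eD}h\right)^v\sum_{U\in\mathcal U_v}e^{w'(U)}.
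$$

\begin{claim}\label{expansion}
$\ex\,e^{w'(J(\tau))}\le\exp\big(\sum_{v\ge2}b_v\big)$.
\end{claim}

\begin{proof}[Proof of Claim]
Expanding a product over the edges of $\Gamma$ gives
\begin{equation}\label{expand}
\ex\,e^{w'(J(\tau))}=\sum_{K\subseteq\Gamma}\pr\big(\tau(K)\subseteq\Gamma\big)\prod_{xy\in K}\big(e^{w'(xy)}-1\big),
\end{equation}
where $K$ runs over sets of edges. Suppose that the non-trivial components of $K$ have vertex sets $U_1,\dots,U_k$, with $v$ vertices in total. By following a spanning tree of each component, we see that at most $\prod_ihD^{|U_i|-1}$ injections of $\bigcup_iU_i$ map $K$ into $\Gamma$. The probability that $\tau$ extends a given injection is $(h-v)!/h!\le(e/h)^v$. Hence
$$
\pr\big(\tau(K)\subseteq\Gamma\big)\le\prod_{i\in[k]}h\left(\frac{eD}h\right)^{|U_i|}.
$$
Moreover, the sum of $\prod_{xy\in K'}(e^{w'(xy)}-1)$ over all $K'\subseteq\Gamma[U]$ equals $e^{w'(U)}$. Grouping the terms of~\eqref{expand} according to $\{U_1,\dots,U_k\}$, we find that their sum is at most
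$$
\prod_{v\ge2}\ \prod_{U\in\mathcal U_v}\left(1+h\left(\frac{eD}h\right)^ve^{w'(U)}\right)\le\exp\Big(\sum_{v\ge2}b_v\Big).\qedhere
$$
\end{proof}

Let $v_0:=(\log h)/(10L)$.

\begin{claim}\label{smallv}
If $2\le v\le v_0$, then $b_v\le h^{2-0.83v}$.
\end{claim}

\begin{proof}[Proof of Claim]
Every $U\in\mathcal U_v$ is the vertex set of a walk of length $2(v-1)$ in $\Gamma$, so $|\mathcal U_v|\le hD^{2v}$. Also $w'(U)\le Lv^2\le(v\log h)/10$. Therefore $b_v\le h^2(eD^3h^{-0.9})^v$, and $eD^3\le h^{0.07}$ by~\eqref{basic}.
\end{proof}

\begin{claim}\label{largev}
If $v>v_0$, then $b_v\le4^{-v}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\partial U$ be the set of edges of $\Gamma$ with exactly one end in $U$. Adding up the loads of the vertices of $U\in\mathcal U_v$, we get
\begin{equation}\label{boundary}
2w'(U)\le(\Delta+2)v-\xi|\partial U|.
\end{equation}
Retain each edge of $\Gamma$ independently with probability $\rho:=1-e^{-\xi/2}\ge\xi/4$. The set $U$ is a component of the resulting graph whenever a fixed spanning tree of $\Gamma[U]$ is retained and no edge of $\partial U$ is. There are never more than $h$ components, so
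$$
\sum_{U\in\mathcal U_v}\rho^{v}e^{-\xi|\partial U|/2}\le h.
$$
Together with~\eqref{boundary}, this gives $\sum_{U\in\mathcal U_v}e^{w'(U)}\le h(4e^{1+\Delta/2}/\xi)^v$. Now $De^{\Delta/2}=2he^{-30L}/\xi$, and $8e^2\le2^6\le e^{6L}$. Thus
$$
b_v\le h^2\left(8e^2\xi^{-2}e^{-30L}\right)^v\le h^2e^{-22Lv}\le e^{-2Lv}\le4^{-v},
$$
where the third inequality holds because $20Lv>2\log h$.
\end{proof}

By Claims~\ref{smallv} and~\ref{largev} we have $\sum_{v\ge2}b_v\le2h^{0.34}+1\le t$, and the lemma follows from Claim~\ref{expansion}.
\end{proof}

\subsection{Almost embedding into a single template}\label{onetemplate}

Lemma~\ref{moment} will show that $H$ embeds into $\psi$ with probability at least $e^{-t}/4$. The idea of amplifying such a weak bound by a concentration inequality is due to Frieze~\cite{Fri}. Exposing the vertices one at a time would give a failure probability of $e^{-O(h)}$, which is too large for our union bound. We do better by showing that the embeddings can be taken to be spread thinly over the pairs of $[h]$. This is the purpose of the factor $1+\lambda$.

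\begin{lemma}\label{almost}
Let $\psi$ be a light template on $[h]$. Let $\cB$ be the set of colourings for which every bijection $[h]\to[h]$ violates more than $m$ pairs. Then $\pr(H\in\cB)\le\exp(-h^{1.4})$.
\end{lemma}

\begin{proof}
Assume that $\cB\ne\emptyset$. For a bijection $\sigma$, let $\Gamma_\sigma:=\sigma^{-1}(\Gamma)$ and let $A_\sigma$ be the event that $\sigma$ is an embedding of $H$. Then $\pr(A_\sigma)=e^{-w(\Gamma)}=:P$. Define
$$
Z:=\sum_\sigma\mathbf 1_{A_\sigma}\qquad\text{and}\qquad Y:=\sum_{\sigma,\sigma'}\mathbf 1_{A_\sigma\cap A_{\sigma'}}\,e^{\lambda\xi|\Gamma_\sigma\cap\Gamma_{\sigma'}|}.
$$
Thus $\ex Z=h!\,P$ and $Z^2\le Y$.

\begin{claim}\label{goodset}
The set $\cG$ of colourings with $Z>0$ and $Y\le32e^{2t}Z^2$ has probability at least $e^{-t}/8$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\sigma,\sigma'$ and let $\tau:=\sigma'\sigma^{-1}$. Then $\sigma$ maps $\Gamma_\sigma\cap\Gamma_{\sigma'}$ onto $J(\tau)$. Suppose that a pair is required by $\sigma$ to have its colour in $S$, and by $\sigma'$ to have it in $S'$. Both requirements are met with probability at most $e^{-w(S')}=e^{-w(S)-w(S')}\cdot e^{w(S)}$. As the pairs are coloured independently,
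$$
\pr(A_\sigma\cap A_{\sigma'})\le P^2e^{w(J(\tau))}.
$$
Also $\xi|J(\tau)|\le w(J(\tau))$ by~\eqref{basic}. Summing over $\sigma,\sigma'$ and applying Lemma~\ref{moment}, we obtain
$$
\ex Z^2\le\ex Y\le e^t(\ex Z)^2.
$$
By the Paley--Zygmund inequality, $Z\ge\frac12\ex Z$ with probability at least $e^{-t}/4$. By Markov's inequality, $Y>8e^{2t}(\ex Z)^2$ with probability at most $e^{-t}/8$. If the first event occurs and the second does not, then $H\in\cG$.
\end{proof}

\begin{claim}\label{far}
Every $H'\in\cG$ satisfies $d_T(H',\cB)\ge mh^{-0.185}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\sigma,\sigma'$ be independent uniformly random embeddings of $H'$ into $\psi$. For each pair $xy\in\binom{[h]}2$, let $u_{xy}$ be the probability that $xy\in\Gamma_\sigma$. Then $\|\bm u\|_2^2$ is the mean of $|\Gamma_\sigma\cap\Gamma_{\sigma'}|$. So Jensen's inequality gives $\exp(\lambda\xi\|\bm u\|_2^2)\le Y/Z^2\le32e^{2t}$, where $Y$ and $Z$ are evaluated at $H'$. Hence
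$$
\|\bm u\|_2^2\le\frac{2t+4}{\lambda\xi}\le h^{0.37}.
$$
Now let $H''\in\cB$. Each embedding $\sigma$ of $H'$ violates more than $m$ pairs of $H''$. Each of these pairs lies in $\Gamma_\sigma$ and has different colours in $H'$ and $H''$. Averaging over $\sigma$, we conclude that
$$
\sum_{xy:\,H'(xy)\ne H''(xy)}u_{xy}\ge m.
$$
Since $\bm u$ does not depend on $H''$, we have $d_T(H',\cB)\ge m/\|\bm u\|_2$.
\end{proof}

Theorem~\ref{talagrand} and the two claims now yield
$$
\pr(H\in\cB)\le8\exp\left(t-\tfrac14m^2h^{-0.37}\right)\le\exp(-h^{1.4}).\qedhere
$$
\end{proof}

\subsection{The proof of Theorem~\ref{main}}\label{mainproof}

\begin{lemma}\label{universal}
Whp, $H$ has an embedding into every light template on $[N]$.
\end{lemma}

\begin{proof}
A light template on $[h]$ is determined by naming, for each vertex, its at most $D$ neighbours in the constraint graph and the corresponding lists. So the number of these templates is at most
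$$
\big(1+h2^{|\cC|}\big)^{hD}\le\exp(h^{1.03}).
$$
By Lemma~\ref{almost}, whp each of them admits a bijection which violates at most $m$ pairs of $H$. Fix an $H$ with this property.

Let $\psi$ be a light template on $[N]$ with constraint graph $\Gamma$. Since $m(D+1)\le h^{0.95}$, we can greedily choose an independent set $I$ of $\Gamma$ of size $m$, and then a set $X\subseteq[N]\setminus I$ of size $h$ which contains no neighbour of $I$. The restriction of $\psi$ to $X$ is light, so there is a bijection $\sigma:[h]\to X$ with at most $m$ violated pairs. Select one vertex from each violated pair, and move the selected vertices to distinct elements of $I$. Every pair in $X\cup I$ that meets $I$ has list $\cC$. Thus the new injection violates nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ satisfy the conclusion of Lemma~\ref{universal}, and suppose that $w(\phi,\ba)\le\theta_-$. Take $f$ and $\psi$ from Lemma~\ref{totemplate}, and let $\sigma$ be an embedding of $H$ into $\psi$. The map $f\circ\sigma$ shows that $H\to\phi$. So $(r,\phi,\ba)$ is not feasible.
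\end{proof}

\section{Solving Problem $A$ via a linear relaxation}\label{LPsec}

As in~\cite{PS}, we record only the total weight with which each list occurs. Given a triple $(r,\phi,\ba)$ and a proper list $S$, let
$$
d_S:=\sum_{i,j\in[r]:\ \phi(ij)=S}\alpha_i\alpha_j.
$$
Then $a(\phi,\ba)=\sum_Sa(S)d_S$ for every penalty function $a$. By Theorem~\ref{main}, whp the following is a relaxation of Problem $A$.

\medskip
\noindent\textbf{Problem $A'$:} {\it Minimise $\sum_Sa(S)d_S$ over non-negative reals $d_S$, indexed by the proper lists, subject to $\sum_Sw(S)d_S\ge\theta_-$.}

\medskip
This linear program has an optimal solution supported on a single list. Such solutions are nearly attained by the pattern $\phi_{S,r}$ on $[r]$ in which $\phi_{S,r}(ii):=S$ for all $i$, and all other lists equal $\cC$. Note that $H\to\phi_{S,r}$ if and only if $[h]$ is the union of $r$ \emph{$S$-cliques}, that is, sets all of whose pairs have colours in $S$. Let $\chi_S(H)$ be the least such $r$.

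\begin{lemma}\label{realise}
Whp, every proper list $S$ satisfies $\chi_S(H)\ge2$ and
$$
\frac{w(S)}{\chi_S(H)-1}\le\theta_+.
$$
\end{lemma}

\begin{proof}
Fix $S$. Let $x:=2\log h-2\log\log h+8L$ and $k:=\lceil x/w(S)\rceil+1$, so that $k\ge(\log h)/L$. The expected number of $S$-cliques of size $k$ is at most
$$
\left(\frac{eh}{k}\,e^{-w(S)(k-1)/2}\right)^k\le\left(\frac{ehL}{\log h}\,e^{-x/2}\right)^k=\left(eLe^{-4L}\right)^k\le e^{-3Lk}\le h^{-3}.
$$
So whp every $S$-clique has size at most $k-1\le\omega:=(x+L)/w(S)$. As $\omega\le h^{0.02}$, it follows that $\chi_S(H)\ge h/\omega\ge2$ and
$$
\frac{w(S)}{\chi_S(H)-1}\le\frac{x+L}{h-\omega}\le\theta_+.
$$
Since $\cC$ is fixed, we may take a union bound over $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{solution}]
Let $H$ satisfy the conclusions of Theorem~\ref{main} and Lemma~\ref{realise}, and let $a$ be any penalty function. For every feasible triple,
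$$
a(\phi,\ba)=\sum_Sa(S)d_S\ge\kappa(a)\sum_Sw(S)d_S\ge\kappa(a)\,\theta_-.
$$
Conversely, choose $S$ with $a(S)=\kappa(a)w(S)$ and let $r:=\chi_S(H)-1$. The pattern $\phi_{S,r}$ with the uniform weighting is feasible, and its value is $a(S)/r\le\kappa(a)\,\theta_+$.
\end{proof}

\section{Applications of Theorem~\ref{main}}\label{appsec}

We identify a graph $F$ on $[h]$ with the colouring that gives colour $1$ to its edges and colour $0$ to its non-edges. For $p\in[0,1]$, let $a_p$ be the penalty function on $\cC=\{0,1\}$ with $a_p(\{0\})=p$ and $a_p(\{1\})=1-p$.

A pattern $\phi$ with $F\not\to\phi$ has a proper list at every $ii$. It is therefore a coloured regularity graph, in which the lists $\{0\}$, $\{1\}$ and $\{0,1\}$ are traditionally called white, black and grey. The minimum of $a_p(\phi,\ba)$ over $\ba$ is the quantity denoted by $g_K(p)$ in~\cite{BM,survey}. In our notation, the main result of~\cite{BM} reads as follows.

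\begin{theorem}[Balogh and Martin~\cite{BM}]\label{BMthm}
For every graph $F$ with at least one edge and one non-edge, and every $p\in[0,1]$, we have $\ed_F(p)=\opt(F,a_p)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{editthm}]
We have $F\sim K_h(\bp)$ with $\pi_0=1-p_0$ and $\pi_1=p_0$. Whp $F$ has both an edge and a non-edge. Since $w(\{0\})=-\log(1-p_0)$ and $w(\{1\})=-\log p_0$,
$$
\kappa(a_p)=\min\left\{\frac{p}{-\log(1-p_0)},\ \frac{1-p}{-\log p_0}\right\}.
$$
Now apply Theorem~\ref{BMthm} and Corollary~\ref{solution}, which covers all $p$ at once.
\end{proof}

For the second application we use the following form of a theorem of Erd\H{o}s on complete partite hypergraphs.

\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{erdos}
Let $r,h\in\mathbb N$ and $\eta>0$, and let $n$ be sufficiently large. Then every set of at least $\eta n^r$ ordered $r$-tuples of distinct elements of $[n]$ contains a product $U_1\times\dots\times U_r$ of disjoint sets of size $h$.
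\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mexthm}]
Give the non-edges of $G$ colour $0$. This produces a colouring $H\sim K_h(\bp)$ with $\cC=\{0,1,\dots,\ell\}$, $\pi_0=1-p_0$ and $\pi_c=p_0/\ell$ for $c\in[\ell]$. Note that $L=O(1)$ and $\chi_{\{0\}}(H)=\chi(G)$. Let $w_0:=w(\{0\})=-\log(1-p_0)$, and fix an $H$ satisfying the conclusions of Theorem~\ref{main} and Lemma~\ref{realise}. We will show that
\begin{equation}\label{chain}
\frac{\theta_-}{w_0}\le1-\mex(\ell,G)\le\frac1{\chi(G)-1}\le\frac{\theta_+}{w_0},
\end{equation}
which implies the theorem. The second inequality is part of~\eqref{mexbounds}, and the third is Lemma~\ref{realise}.

For the first, let $0<\delta<\theta_-/w_0$ and let $n$ be sufficiently large. Suppose that each of the graphs $G_1,\dots,G_\ell$ on $[n]$ has at most $\delta\binom n2$ non-edges. We need to show that they contain $G$. Define a template on $[n]$ by
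$$
\psi(xy):=\{0\}\cup\{c\in[\ell]:xy\in E(G_c)\}.
$$
If $xy$ is missing from exactly $j$ of the graphs, then by convexity
$$
w(\psi(xy))=-\log\left(1-\frac{jp_0}\ell\right)\le\frac j\ell\,w_0.
$$
So the average of $w(\psi(xy))$ over all pairs is at most $\delta w_0$.

Choose $r$, independently of $n$, such that $\delta w_0+w_0/r<\theta_-$, and let $\ba$ be the uniform weighting of $[r]$. Each tuple $(x_1,\dots,x_r)$ of distinct vertices defines a pattern $\phi$, with $\phi(ii):=\{0\}$ and $\phi(ij):=\psi(x_ix_j)$ for $i\ne j$. The average of $w(\phi,\ba)$ over all tuples is at most $\delta w_0+w_0/r$. By Markov's inequality, $\Omega(n^r)$ tuples have $w(\phi,\ba)\le\theta_-$. There are only finitely many patterns on $[r]$, so $\Omega(n^r)$ of these tuples define the same pattern $\phi$. By Theorem~\ref{erdos}, there are disjoint $h$-sets $U_1,\dots,U_r\subseteq[n]$ such that $\psi(xy)=\phi(ij)$ whenever $x\in U_i$, $y\in U_j$ and $i\ne j$.

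By Theorem~\ref{main}, some map $f:[h]\to[r]$ witnesses that $H\to\phi$. Send the vertices $u\in[h]$ to distinct vertices of the respective sets $U_{f(u)}$. If $uv$ is an edge of $G$ of colour $c\in[\ell]$, then $c\in\phi(f(u)f(v))$. In particular $f(u)\ne f(v)$, and the image of $uv$ is an edge of $G_c$. Thus $G_1,\dots,G_\ell$ contain $G$, which proves~\eqref{chain}.
\end{proof}

\section{Concluding remarks}\label{concsec}

\subsection{Exact results}

Theorem~\ref{main} applied to $\phi_{S,\chi_S(H)-1}$, together with Lemma~\ref{realise}, shows that whp $w(S)/(\chi_S(H)-1)$ lies between $\theta_-$ and $\theta_+$. For graphs this recovers, up to the constant term, McDiarmid's estimate~\cite{McD} for the chromatic number of $G(h,p_0)$. It also shows that, for fixed $p_0$, the bound~\eqref{trivial} is whp tight up to a factor $1+O(1/\log h)$ for all $p$. We do not know whether this error term can be improved.

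\begin{problem}
For fixed $p_0$ and $F\sim G(h,p_0)$, is~\eqref{trivial} whp tight up to a factor $1+o(1/\log h)$? In the setting of Theorem~\ref{mexthm}, is $\mex(\ell,G)$ whp exactly $1-1/(\chi(G)-1)$?
\end{problem}

In~\cite{PS}, the passage from asymptotic to exact results is made by studying the ways in which one vertex can be added to an optimal pattern. Here the same step would appear to need detailed information about the optimal vertex colourings of a random graph.

\subsection{Sparser random graphs}

Theorem~\ref{editthm} determines $\ed_F$ asymptotically as long as $\min\{p_0,1-p_0\}=h^{-o(1)}$. When $p_0=h^{-\gamma}$ for a fixed $\gamma>0$, the clique number of $F$ is whp bounded, and the two terms in~\eqref{trivial} are no longer governed by a common factor $2\log h$. It may then take more than one constraint to make the linear relaxation tight.

\begin{problem}
Determine $\ed_F(p)$ asymptotically for $F\sim G(h,h^{-\gamma})$, where $0<\gamma<1$ and $p$ may depend on $h$.
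\end{problem}

\begin{thebibliography}{99}

\bibitem{AS1} N.~Alon and U.~Stav, What is the furthest graph from a hereditary property?, \emph{Random Structures Algorithms} 33 (2008), 87--104.

\bibitem{AS2} N.~Alon and U.~Stav, The maximum edit distance from hereditary graph properties, \emph{J. Combin. Theory Ser. B} 98 (2008), 672--697.

\bibitem{AKM} M.~Axenovich, A.~K\'ezdy and R.~Martin, On the editing distance of graphs, \emph{J. Graph Theory} 58 (2008), 123--138.

\bibitem{BM} J.~Balogh and R.~Martin, Edit distance and its computation, \emph{Electron. J. Combin.} 15 (2008), R20.

\bibitem{Bol} B.~Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica} 8 (1988), 49--55.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, The structure of hereditary properties and colourings of random graphs, \emph{Combinatorica} 20 (2000), 173--202.

\bibitem{DM} A.~Diwan and D.~Mubayi, Tur\'an's theorem with colors, preprint, 2007.

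\bibitem{Erd} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{Fri} A.~M.~Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{Kes} H.~Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem{LMT} A.~Lamaison, A.~M\"uyesser and M.~Tait, On a colored Tur\'an problem of Diwan and Mubayi, arXiv:2010.02953.

\bibitem{Lov} L.~Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{MT} E.~Marchant and A.~Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Springer, 2010, 239--286.

\bibitem{Mar} R.~R.~Martin, The edit distance function and symmetrization, \emph{Electron. J. Combin.} 20(3) (2013), P26.

\bibitem{survey} R.~R.~Martin, The edit distance in graphs: methods, results, and generalizations, in \emph{Recent Trends in Combinatorics}, Springer, 2016, 31--62.

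\bibitem{MR} R.~R.~Martin and A.~W.~N.~Riasanovsky, On the edit distance function of the random graph, \emph{Combin. Probab. Comput.} 31 (2022), 345--367.

\bibitem{McD} C.~McDiarmid, On the chromatic number of random graphs, \emph{Random Structures Algorithms} 1 (1990), 435--442.

\bibitem{PS} O.~Pikhurko and K.~Staden, Exact solutions to the Erd\H{o}s-Rothschild problem, arXiv:2108.12789.

\bibitem{PSY} O.~Pikhurko, K.~Staden and Z.~B.~Yilma, The Erd\H{o}s-Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 341--356.

\bibitem{Rio} O.~Riordan, Spanning subgraphs of random graphs, \emph{Combin. Probab. Comput.} 9 (2000), 125--148.

\bibitem{Tal} M.~Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\end{thebibliography}

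\end{document}
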